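\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,esint,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ahom}{\overline{\mathcal{A}}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
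\newcommand{\bF}{\mathbf{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fluc}{\mathsf{Fluc}}
\newcommand{\nm}[2]{\|#1\|_{\underline{L}^2(#2)}}
\newcommand{\step}[1]{\smallskip\emph{Step #1.}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sharp localization in elliptic homogenization]{Sharp localization in the additive structure of elliptic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal localization rate in the theorem of Armstrong, Kuusi and Mourrat on the additive structure of elliptic homogenization. Their energy quantity at scale $r$ can be approximated by a function of the coefficients in a ball of radius $T\gg r$ with an error of order $T^{-1-d/2}$, and this order cannot be improved in any dimension $d\ge2$. They conjectured an error of order $r^{-d}$ for $T=r^{1+\delta}$. This turns out to hold for all laws exactly when $\delta\geq \frac{d-2}{d+2}$, so the conjecture is true in dimension two and false in higher dimensions. For isotropic laws, we prove it in every dimension. We also obtain the additivity and fluctuation estimates at the endpoint of stochastic integrability. The proofs rest on a concentration estimate for general solutions, which we derive from a short bootstrap argument.
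\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Summary of main results}
We study the equation
\begin{equation}\label{e.pde}
-\nabla\cdot(\a\nabla u)=0,
\end{equation}
where $\a$ is a stationary random field on $\Rd$, $d\ge2$, of symmetric matrices with eigenvalues in $[1,\Lambda]$, and has a unit range of dependence (see Section~\ref{ss.ass}). Armstrong, Kuusi and Mourrat~\cite{AKM} derived the optimal scaling of the first-order correctors, and their scaling limit, from a theorem on the energy quantity
\begin{equation}\label{e.J}
J(z,r,p,q):=\sup_{u\in\A_1}\int\Phi_{z,r}\Big(-\frac12\nabla u\cdot\a\nabla u-p\cdot\a\nabla u+\nabla u\cdot\ahom q\Big).
\end{equation}
Here $\A_1$ is the space of entire solutions of~\eqref{e.pde} with subquadratic growth, $\ahom$ is the homogenized matrix, and $\Phi_{z,r}$ is the heat kernel of $\ahom$ at time $r^2$, centered at $z$. We abbreviate $\Phi_r:=\Phi_{0,r}$. As in~\cite{AKM}, the notation $X\le\O_s(\theta)$ stands for $\E[\exp((X_+/\theta)^s)]\le2$.

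\smallskip

That result, \cite[Theorem 2]{AKM}, has four parts. The first three concern the additivity, the expectation and the fluctuations of $J$, and have the optimal power of $r$. The fourth says that $J$ is local: for each $\delta>0$, there is a random variable $J^{(\delta)}$ depending only on the coefficients in $B_{r^{1+\delta}}$ such that
\begin{equation}\label{e.loc}
|J(0,r,p,q)-J^{(\delta)}(0,r,p,q)|\le\O_s(Cr^{-\gamma}).
\end{equation}
This is proved for $s<2$ and $\gamma<(\frac d2(1+\delta)+\delta)\wedge\frac ds$, and also for $s=1$ and $\gamma<2$. The authors single it out as the one estimate of their theorem which is not optimal, and they conjecture that it holds with $s=1$ and $\gamma=d$.

\smallskip

Our first result raises the exponent $\frac d2(1+\delta)+\delta$ by one, and reaches the endpoint in each part of the theorem. We denote by $\F(U)$ the $\sigma$-algebra generated by the coefficients in $U$.

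\begin{theorem}[Sharp additive structure of $J$]\label{t.J}
There exist $C(d,\Lambda)<\infty$ and $c(d,\Lambda)>0$ such that the following hold whenever $r\ge1$ and $|p|,|q|\le1$.
\begin{enumerate}
\item[(i)] \emph{Additivity.} For every $R>r$,
\[
\Big|J(0,R,p,q)-\int\Phi_{\sqrt{R^2-r^2}}\,J(\cdot,r,p,q)\Big|\le\O_1(Cr^{-d}).
\]
\item[(ii)] \emph{Expectation.} $\big|\E[J(0,r,p,q)]-\frac12(q-p)\cdot\ahom(q-p)\big|\le Cr^{-d}$.
\smallskip
\item[(iii)] \emph{Fluctuations.} $\big|J(0,r,p,q)-\E[J(0,r,p,q)]\big|\le\O_2(Cr^{-\frac d2})$.
\smallskip
\item[(iv)] \emph{Localization.} There exist an event $\G_r$ with $\P[\G_r^c]\le C\exp(-cr^d)$ and, for each $T\ge r$, an $\F(B_T)$-measurable random variable $J^T\in[0,C]$ such that
\begin{equation}\label{e.locT}
|J(0,r,p,q)-J^T|\mathbf 1_{\G_r}\le\O_{\frac{2d}{d+2}}\big(CT^{-1-\frac d2}\big)+C\exp(-cT^2/r^2).
\end{equation}
Consequently, for all $\delta,s>0$, the estimate~\eqref{e.loc} holds with a constant $C(\delta,s,d,\Lambda)$ and the exponent
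\begin{equation}\label{e.gamma}
\gamma=(1+\delta)\Big(1+\frac d2\Big)\wedge\frac ds.
\end{equation}
\item[(v)] \emph{Localization for isotropic laws.} If the law of $\a$ is isotropic, then for every $\delta>0$ the estimate~\eqref{e.loc} holds with $s=1$, $\gamma=d$ and a constant $C(\delta,d,\Lambda)$.
\end{enumerate}
\end{theorem}

Part (ii) is unchanged from~\cite{AKM}. Parts (i) and (iii) appear there with any integrability exponent smaller than $1$ and $2$, respectively. The main term in~\eqref{e.locT} does not involve $r$ at all, and our second result shows that it is really present.

\begin{theorem}[Optimality of the localization rate]\label{t.lower}
For every $d\ge2$ and $\Lambda>1$, there exist a law satisfying the assumptions of Section~\ref{ss.ass} and constants $c>0$ and $r_0<\infty$ such that, for every $r\ge r_0$, $T\ge r\log r$ and $\F(B_T)$-measurable random variable $X$,
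\[
\P\Big[|J(0,r,e_1,0)-X|\ge cT^{-1-\frac d2}\Big]\ge c.
\]
\end{theorem}

Together, the two theorems settle the conjecture. For $\Lambda>1$,
\[
\text{\eqref{e.loc} holds for all laws with $s=1$ and $\gamma=d$}\quad\iff\quad\delta\ge\frac{d-2}{d+2}.
\]
Below this threshold, the rate $r^{-d}$ fails even in probability. The constraint $\gamma\le d/s$ in~\eqref{e.gamma} comes from the event $\G_r^c$. It plays no role in the conjecture, and we do not determine whether it can be relaxed.

\smallskip

Here is an informal explanation of the rate. If the coefficients outside $B_T$ are resampled, an element of $\A_1$ changes by a solution in $B_T$ with a gradient of size $T^{-d/2}$. The ``affine part'' of this solution lies in $\A_1$ and has no effect on~\eqref{e.J}. Its ``quadratic part'' has a Hessian of size $T^{-1-d/2}$. The first variation of $J$ in this direction is not a centered spatial average: it contains the contraction of the Hessian with a deterministic tensor, which measures the correlation between the correctors and their fluxes. This tensor is already nonzero for some laminates. Under isotropy it does not contribute, and neither do its higher-order analogues.

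\smallskip

The probabilistic input is the following estimate. It applies to general solutions, and not only to the correctors, as is needed for Theorem~\ref{t.J}(v). Fix $\tau\in(0,1)$, and let $\T(x,r)$ be the set of functions $\psi$ on $\Rd$ which vanish outside $B_r(x)$ and satisfy $[\psi]_{C^{0,\tau}}\le r^{-d-\tau}$. We denote the first-order correctors by $\phi_e$.

\begin{theorem}[Fluctuations of general solutions]\label{t.sol}
Let $R\ge1$ and $|e|\le1$, and let $\f$ be a deterministic vector field which vanishes outside $B_R$ and satisfies $[\f]_{C^{0,\tau}}\le R^{-\tau}$. Define
\begin{equation}\label{e.u}
u(x):=e\cdot x+\phi_e(x)+v(x),\quad\text{where}\quad-\nabla\cdot\a\nabla v=\nabla\cdot\f,\quad\nabla v\in L^2(\Rd).
\end{equation}
There exists $C(\tau,d,\Lambda)<\infty$ such that, for all $x\in\Rd$, $r\in[1,R]$ and $\psi\in\T(x,r)$,
\begin{align}
\Big|\int\psi(\nabla u-\E[\nabla u])\Big|+\Big|\int\psi(\a\nabla u-\E[\a\nabla u])\Big|&\le\O_2(Cr^{-\frac d2}),\label{e.gradflux}\\
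\Big|\int\psi(\nabla u\cdot\a\nabla u-\E[\nabla u\cdot\a\nabla u])\Big|&\le\O_2(Cr^{-\frac d2})+\O_1(Cr^{-d}).\label{e.energy}
\end{align}
\end{theorem}

The last term in~\eqref{e.energy} matters only for deviations of size larger than one.

\subsection{Background and comparison to previous works}
The first estimates with the optimal scaling in stochastic homogenization were proved by Gloria and Otto~\cite{GO1}, using concentration inequalities. The theory for a finite range of dependence starts from the algebraic convergence rate and the large-scale regularity of Armstrong and Smart~\cite{AS}. In that setting, the optimal scaling was reached in~\cite{AKM} and by Gloria and Otto~\cite{GO2}; see also~\cite{book,AK}. Both~\cite[Theorem 1]{AKM} and~\cite[Corollary 1]{GO2} give~\eqref{e.gradflux} for $\f=0$ and heat kernel averages, with $\O_s$, $s<2$, in place of $\O_2$. Fluctuations of general solutions have been analyzed for independent or Gaussian coefficients~\cite{GM,DGO1,DGO2,DO}. A semigroup approach to them under a finite range of dependence is announced in~\cite{DGO2}.

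\smallskip

We are not aware of an earlier improvement of~\eqref{e.loc}, or of a lower bound. The closest works concern the homogenization commutator $(\a-\ahom)\nabla u$ of~\cite{DGO1,GO2}. For Gaussian coefficients, Duerinckx and Otto~\cite{DO} correct it by means of higher-order homogenized tensors, and Chatzigeorgiou~\cite{C} proves upper bounds for the covariance of distant averages of the corrected commutator. The tensor behind Theorem~\ref{t.lower} is of the same kind as the first of these corrections.

\smallskip

The proof of Theorem~\ref{t.sol} follows the general plan of~\cite{AKM,GO2}: an exponent is improved in finitely many steps, using the fact that the commutator is more local than the gradient. We localize by taking conditional expectations of the solution, which are again solutions. We compare them through an interior estimate in weak norms, a variant of~\cite[Lemma 4]{BGO}. For the $m$th moment, we stop the multiscale decomposition at the scale $rm^{-1/d}$ and treat all larger scales by a deterministic estimate. This is why no integrability is lost. The idea of discarding the affine part of a perturbation by the $C^{1,1}$ estimate comes from~\cite[Section 9]{AKM}, and our gain of one power comes from the analysis of the first variation. Theorem~\ref{t.lower} is proved by a change of measure, a familiar device for lower bounds on fluctuations (see~\cite{Ch}).

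\subsection{Outline of the paper}
Section~\ref{s.not} fixes the notation and states the two quantitative results that we quote. Section~\ref{s.local} constructs the local approximations. The bootstrap is in Section~\ref{s.boot}, where we prove Theorem~\ref{t.sol} and Theorem~\ref{t.J}(i)--(iii). We estimate the first variation of $J$ in Section~\ref{s.var}, and deduce parts (iv) and (v) in Section~\ref{s.loc}. Theorem~\ref{t.lower} is proved in Section~\ref{s.lower}.

\section{Assumptions and notation}\label{s.not}

\subsection{Assumptions}\label{ss.ass}
The hypotheses are those of~\cite{AKM}. The field $\a$ is measurable and symmetric, and $|\xi|^2\le\xi\cdot\a(x)\xi\le\Lambda|\xi|^2$. The $\sigma$-algebra $\F(U)$ is generated by the integrals $\int_U\varphi\,\a$ with $\varphi\in C_c^\infty(\Rd)$. We assume that:
\begin{enumerate}
\item[(P1)] the law $\P$ of $\a$ is invariant under translations by elements of $\Zd$;
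\item[(P2)] $\F(U)$ and $\F(V)$ are independent whenever $\operatorname{dist}(U,V)\ge1$.
\end{enumerate}
The law is \emph{isotropic} if $O^t\a(O\,\cdot)O$ has the same law as $\a$ for each $O\in SO(d)$.

\subsection{General notation}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $(\tau,d,\Lambda)$. When applying Theorem~\ref{t.sol}, we take $\tau=\frac12$. We write $(f)_U:=\fint_Uf$ and $\nm fU^2:=\fint_U|f|^2$, and $\eta_\ep$ is a standard mollifier supported in $B_\ep$. The set of solutions of~\eqref{e.pde} in $U$ is $\A(U)$. The space $\A_k$ consists of the entire solutions with $\nm u{B_r}=o(r^{k+1})$, and $\Ahom_k$ of the $\ahom$-harmonic polynomials of degree at most $k$. We set
\[
w_\xi(x):=\xi\cdot x+\phi_\xi(x),\qquad\g_\xi:=\a\nabla w_\xi-\ahom\xi,\qquad\bF:=(\nabla\phi_{e_i},\g_{e_i})_{1\le i\le d}.
\]
Each $\g_\xi$ is divergence free. The functions $\E[\bF]$ and $\E[\nabla w_\xi\cdot\a\nabla w_{\xi'}]-\xi\cdot\ahom\xi'$ are $\Zd$-periodic with mean zero. By the ergodic theorem, $\bF(S\,\cdot)\rightharpoonup0$ in $L^2_{\rm loc}$ as $S\to\infty$, almost surely.

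\smallskip

Test functions may be vector valued. Let $\S(x,r)$ be the set of $\psi\in C_c^\infty(B_r(x))$ with $|\nabla^j\psi|\le r^{-d-j}$ for $0\le j\le d+2$, and define the weak seminorm
\[
[F]_{x,r}:=\sup_{\psi\in\S(x,r)}\Big|\int\psi F\Big|.
\]
If $F$ is $\Zd$-periodic with mean zero, then expanding it in Fourier series gives
\begin{equation}\label{e.per}
[F]_{x,r}\le Cr^{-d-2}\|F\|_{L^1([0,1]^d)}.
\end{equation}
We fix a radial function $\zeta\in C_c^\infty(B_1;[0,1])$ equal to one in $B_{1/2}$. Given $r$, we put $r_j:=2^jr$, $\Psi_0:=\zeta(\cdot/r)\Phi_r$ and $\Psi_j:=(\zeta(\cdot/r_j)-\zeta(\cdot/r_{j-1}))\Phi_r$ for $j\ge1$. Then
\begin{equation}\label{e.Psi}
\Phi_r=\sum_{j\ge0}\Psi_j,\qquad\Psi_j\in C\exp(-c4^j)\,\S(0,r_j).
\end{equation}
For $L\ge1$, let $\cZ_L:=\frac Ld\Zd$. We fix $\chi\in C_c^\infty(B_1;[0,1])$ such that the functions $\chi_{z,L}:=\chi((\cdot-z)/L)$, $z\in\cZ_L$, sum to one.

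\subsection{Notation for random variables}
We write $\|X\|_m:=\E[|X|^m]^{1/m}$. Up to constants depending on $s$, the bound $|X|\le\O_s(\theta)$ is equivalent to $\|X\|_m\le\theta m^{1/s}$ for all $m\ge1$. It is therefore preserved by averages and conditional expectations. A product $\O_s(\theta)\O_{s'}(\theta')$ is $\O_{ss'/(s+s')}(\theta\theta')$. If $|X|\le1$ and $|X|\le\O_s(\theta)$, then $|X|\le\O_{s'}(\theta^{s/s'})$ for $s'>s$. The indicator of an event of probability at most $C\exp(-cr^d)$ is $\O_s(C(s)r^{-d/s})$ for every $s>0$.

\smallskip

For any random field $F$, we have
\begin{equation}\label{e.sup}
\big\|[F]_{x,r}\big\|_m\le C\sup_{\psi\in\T(x,2r)}\Big\|\int\psi F\Big\|_m.
\end{equation}
Indeed, after rescaling, each $\psi\in\S(0,1)$ equals $\sum_{n\in\Zd}c_n\zeta(y/2)\exp(in\cdot y)$ with $|c_n|\le C(1+|n|)^{-d-2}$, and the $n$th function in this sum belongs to $C(1+|n|)\T(0,2)$.

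\smallskip

Independence enters through Bernstein's inequality. Let $1\le L\le r$ and $1\le m\le(r/L)^d$, and let $X_z$ be $\F(B_{20L}(z))$-measurable for each $z\in\cZ_L\cap B_{20r}(x)$. By (P2), these variables split into $C$ families of independent ones. Hence
\begin{align}
|X_z|\le\O_1(\theta)\ \ \forall z&\implies\Big\|(L/r)^d\sum_z(X_z-\E[X_z])\Big\|_m\le C\theta m^{\frac12}(L/r)^{\frac d2},\label{e.bern1}\\
|X_z|\le\O_2(\theta)\ \ \forall z&\implies\Big\|\Big((L/r)^d\sum_zX_z^2\Big)^{\frac12}\Big\|_{2m}\le C\theta.\label{e.bern2}
\end{align}
The second statement is the first one applied to $X_z^2$.

\subsection{Regularity theory and an algebraic rate}
The next statement is \cite[Theorem 6.12]{AK}, specialized to a finite range of dependence. With $\O_s$, $s<d$, in place of $\O_d$, it is essentially \cite[Proposition 3.1]{AKM}; see also~\cite{AS,GNO,FO}.

\begin{proposition}\label{p.reg}
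There exist $\alpha_0(d,\Lambda)>0$ and a random variable $1\le\X\le\O_d(C)$ such that the following hold for each integer $k\ge0$, with constants $C(k,d,\Lambda)$.
\begin{enumerate}
\item[(i)] For each $\varphi\in\A_k$ there is $P\in\Ahom_k$, and for each $P\in\Ahom_k$ there is $\varphi\in\A_k$, such that
\[
\nm{\varphi-P}{B_r}\le C(\X/r)^{\alpha_0}\nm P{B_r}\quad\text{for all }r\ge\X.
\]
Moreover, $\dim\A_k=\dim\Ahom_k$, and $\A_1$ is spanned by the $w_\xi$ and the constants.
\item[(ii)] For each $R\ge\X$ and $h\in\A(B_R)$, there is $\varphi\in\A_k$ such that
\[
\nm{\nabla h-\nabla\varphi}{B_r}\le C(r/R)^k\nm{\nabla h}{B_R}\quad\text{for all }r\in[\X,R].
\]
\end{enumerate}
\end{proposition}

We call the case $k=0$ of (ii) the Lipschitz estimate. We write $\X(x)$ for the random variable associated with the field $\a(x+\cdot)$, which also satisfies (P1) and (P2).

\begin{proposition}\label{p.AS}
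There exists $\alpha_1(d,\Lambda)>0$ such that, for each cube $\square$ of side length $3^n\ge1$ centered in $\Zd$,
\[
\omega(\square):=\sup\Big\{\Big|\fint_\square(\a-\ahom)\nabla h\Big|:h\in\A(\square),\ \nm{\nabla h}\square\le1\Big\}\le\O_2(C3^{-n\alpha_1}).
\]
\end{proposition}

This follows from~\cite[Theorem 3.1]{AS}. In the form recalled in~\cite[Section 6]{AKM}, that theorem gives, for $|p|\le1$,
\[
\sup_{h\in\A(\square)}\fint_\square\Big(-\frac12\nabla h\cdot\a\nabla h-p\cdot(\a-\ahom)\nabla h\Big)\le\O_1(C3^{-2n\alpha_1}),
\]
and it remains to optimize over the multiples of $h$.

\section{Local approximation of solutions}\label{s.local}

In this section and the next, $u$ is the function in~\eqref{e.u}, normalized by $(u)_{B_1}=0$, and
\[
F:=\big(\nabla u-\E[\nabla u],\ \a\nabla u-\E[\a\nabla u]\big).
\]
The second component of $F$ is divergence free, because $\f$ is deterministic. We do not require $r\le R$ until the end of the proof of Theorem~\ref{t.sol}.

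\subsection{Three preliminary estimates}

\begin{lemma}\label{l.apriori}
For all $x\in\Rd$ and $r\ge1$,
\[
\nm{\nabla u}{B_r(x)}\le C\big(1+\X(x)/r\big)^{\frac d2}\le C+\O_2(Cr^{-\frac d2}).
\]
\end{lemma}

\begin{proof}
It suffices to bound the left side by $C$ when $r\ge\X(x)$. For $w_e$, this follows from the Lipschitz estimate and the ergodic theorem. For $v$, it follows from $\|\nabla v\|_{L^2(\Rd)}\le CR^{d/2}$ if $r\ge R$. Otherwise, choose $n$ with $R\le r_n<2R$. Let $A_0:=B_r(x)$ and $A_j:=B_{r_j}(x)\setminus B_{r_{j-1}}(x)$, and let $v_j$ solve the equation for $v$ with $(\f-\f(x))\mathbf 1_{A_j}$ in place of $\f$. The energy and Lipschitz estimates give $\nm{\nabla v_j}{B_r(x)}\le C(r_j/R)^\tau$, which is summable over $j\le n$. The Lipschitz estimate also applies to $v-\sum_{j\le n}v_j\in\A(B_{r_n}(x))$, whose gradient is bounded by $C$ in $\underline L^2(B_{r_n}(x))$.
\end{proof}

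For solutions, the weak seminorm controls the energy (compare~\cite[Lemma 4]{BGO}).

\begin{lemma}\label{l.weak}
Suppose that $h\in H^1(B_{2r}(x))$ satisfies $|\int\nabla\varphi\cdot\a\nabla h|\le Kr^{d/2}\|\nabla\varphi\|_{L^2}$ for all $\varphi\in H^1_0(B_{2r}(x))$. Then
\[
\nm{\nabla h}{B_r(x)}\le C\big([\nabla h]_{x,2r}+K\big).
\]
\end{lemma}

\begin{proof}
By scaling, take $x=0$ and $r=1$. Let $1\le t<t'\le\frac32$, $B:=B_{(t+t')/2}$ and $\ep\le(t'-t)/2$. The Poincar\'e inequality for $\eta_\ep*h$ gives
\[
\|h-(h)_B\|_{L^2(B)}\le C\ep\|\nabla h\|_{L^2(B_{t'})}+C\ep^{-2d-2}[\nabla h]_{0,2}.
\]
We insert this in the Caccioppoli inequality and take $\ep=c(t'-t)$, to get
\[
\|\nabla h\|_{L^2(B_t)}\le\tfrac12\|\nabla h\|_{L^2(B_{t'})}+C(t'-t)^{-2d-3}\big([\nabla h]_{0,2}+K\big).
\]
Now iterate along $t_i:=\frac32-\frac12\lambda^i$, where $\lambda\in(0,1)$ satisfies $\lambda^{2d+3}>\frac12$.
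\end{proof}

We next consider the $\F(B_{2r}(x))$-measurable random variable
\[
\omega(x,r):=\sup\Big\{\Big|\int\psi(\a-\ahom)\nabla h\Big|:\psi\in\T(x,r),\ h\in\A(B_{2r}(x)),\ \nm{\nabla h}{B_{2r}(x)}\le1\Big\}.
\]

\begin{lemma}\label{l.omega}
There is an irrational $\beta(\tau,d,\Lambda)\in(0,\frac12)$ such that, for $r\ge1$ and $\psi\in\T(x,r)$,
\[
\omega(x,r)\le\O_2(Cr^{-d\beta})\quad\text{and}\quad\Big|\int\psi\,\E[(\a-\ahom)\nabla u]\Big|\le Cr^{-d\beta}.
\]
\end{lemma}

\begin{proof}
We may assume $r\ge C$. Cover $B_r(x)$ by disjoint lattice cubes $\square\subseteq B_{2r}(x)$ of side length $3^n\simeq r^{1/2}$, and replace $\psi$ by its mean on each of them. This gives
\[
\omega(x,r)\le Cr^{-\frac\tau2}+C\big(\text{average of }\omega(\square)^2\big)^{\frac12},
\]
and the first bound follows from Proposition~\ref{p.AS}. On each cube, $\nabla u$ is within $C\osc_\square\f$, in $\underline L^2(\square)$, of the gradient of an element of $\A(\square)$. The average of these oscillations is at most
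\[
C\min\big\{(r^{\frac12}/R)^\tau,\ ((R+r^{\frac12})/r)^d\big\}\le Cr^{-\frac\tau4}.
\]
So the same argument and Lemma~\ref{l.apriori} give the second bound.
\end{proof}

\subsection{Conditional expectations}
For $L\ge1$ and $z\in\cZ_L$, let $\F_{z,L}:=\F(B_{8L}(z))$. We let $u_{z,L}$ be the function $\E[u\,|\,\F_{z,L}]$ on $B_{8L}(z)$, modified by a constant so that $\int\chi_{z,L}(u_{z,L}-\E[u])=0$. We also set
\[
Y_{z,L}:=\E\big[[F]_{z,8L}\,\big|\,\F_{z,L}\big],\qquad\rho_{z,L}:=\nm{\nabla u-\nabla u_{z,L}}{B_{2L}(z)}.
\]
The index $L$ is omitted when it is fixed. In $B_{8L}(z)$ the coefficients are $\F_z$-measurable, so $\E[\a\nabla u\,|\,\F_z]=\a\nabla u_z$ there. It follows that $u-u_z\in\A(B_{8L}(z))$ and, by Jensen's inequality, that
\begin{equation}\label{e.Yz}
[\nabla u_z-\E[\nabla u]]_{z,8L}+[\a\nabla u_z-\E[\a\nabla u]]_{z,8L}\le CY_z.
\end{equation}
Lemma~\ref{l.weak} then yields
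\begin{equation}\label{e.rho}
\rho_z\le C\big([F]_{z,8L}+Y_z\big).
\end{equation}
The variables $\rho_z$ are not local. However, their mean square over a large ball is controlled by local variables and a single weak seminorm at the scale of that ball.

\begin{lemma}\label{l.glue}
For $1\le L\le r$ and $x\in\Rd$, define $\bar\rho,\bar Y\ge0$ by
\[
\bar\rho^2:=(L/r)^d\sum_{z\in\cZ_L\cap B_{2r}(x)}\rho_z^2,\qquad\bar Y^2:=(L/r)^d\sum_{z\in\cZ_L\cap B_{20r}(x)}Y_z^2.
\]
Then $\bar\rho\le C([F]_{x,8r}+\bar Y)$.
\end{lemma}

\begin{proof}
Set $\tilde u:=\sum_z\chi_zu_z$, $\h:=\a\nabla\tilde u-\E[\a\nabla u]$ and $Y_z^*:=\sum_{|y-z|\le3L}Y_y$.

\step1 We show that
\begin{equation}\label{e.glue}
\nm{\nabla\tilde u-\nabla u_z}{B_{2L}(z)}+[\nabla\tilde u-\E[\nabla u]]_{z,L}+[\h]_{z,L}\le CY_z^*.
\end{equation}
If $|y-z|\le3L$, then $u_y-u_z\in\A(B_{4L}(z))$. By Lemma~\ref{l.weak} and~\eqref{e.Yz},
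\[
\nm{\nabla u_y-\nabla u_z}{B_{2L}(z)}\le CY_z^*.
\]
By the normalization and~\eqref{e.Yz},
\begin{align*}
\Big|\int\chi_z(u_y-u_z)\Big|&=\Big|\int(\chi_z-\chi_y)(u_y-\E[u])\Big|\\
&=\Big|\int_0^1\!\!\int\chi_{y+t(z-y)}\,(z-y)\cdot\nabla(u_y-\E[u])\,dt\Big|\le CL^{d+1}Y_y.
\end{align*}
The Poincar\'e inequality gives $\nm{u_y-u_z}{B_{2L}(z)}\le CLY_z^*$. Since $\tilde u-u_z=\sum_y\chi_y(u_y-u_z)$, this bounds the first term in~\eqref{e.glue}. The other two are then bounded by~\eqref{e.Yz}.

\step2 We show that, for every $\varphi\in H^1_0(B_{8r}(x))$,
\begin{equation}\label{e.resid}
\Big|\int\nabla\varphi\cdot\a\nabla(\tilde u-u)\Big|=\Big|\int\nabla\varphi\cdot\h\Big|\le C\bar Yr^{\frac d2}\|\nabla\varphi\|_{L^2}.
\end{equation}
Let $\varphi_z:=(\varphi)_{B_L(z)}$ and $\hat\varphi:=\sum_z\chi_z\varphi_z$. The field $\a\nabla u_z-\E[\a\nabla u]$ is divergence free in $B_L(z)$, and so
\[
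\int\nabla\varphi\cdot\h=\sum_z\int\nabla\big(\chi_z(\varphi-\varphi_z)\big)\cdot\a\nabla(\tilde u-u_z)+\sum_z\int\chi_z\nabla\hat\varphi\cdot\h.
\]
By the Poincar\'e inequality, $\|\nabla(\chi_z(\varphi-\varphi_z))\|_{L^2}\le C\|\nabla\varphi\|_{L^2(B_L(z))}$ and
\[
\chi_z\nabla\hat\varphi=\chi_z\sum_y(\varphi_y-\varphi_z)\nabla\chi_y\in CL^{\frac d2}\|\nabla\varphi\|_{L^2(B_{3L}(z))}\,\S(z,L).
\]
By~\eqref{e.glue}, each of the two terms indexed by $z$ is at most $CL^{d/2}Y_z^*\|\nabla\varphi\|_{L^2(B_{3L}(z))}$. The Cauchy--Schwarz inequality gives~\eqref{e.resid}.

\step3 The conclusion. Splitting a test function by the partition of unity and using~\eqref{e.glue}, we find $[\nabla\tilde u-\E[\nabla u]]_{x,8r}\le C\bar Y$. Lemma~\ref{l.weak} and~\eqref{e.resid} therefore give
\[
\nm{\nabla u-\nabla\tilde u}{B_{4r}(x)}\le C\big([F]_{x,8r}+\bar Y\big).
\]
The lemma follows from this, \eqref{e.glue} and the triangle inequality.
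\end{proof}

\section{Improvement of the fluctuation estimates}\label{s.boot}

\subsection{The bootstrap}

\begin{definition}
For $\alpha\in[0,\frac12]$, we say that $\Fluc(\alpha)$ holds if, for all $x\in\Rd$, $r,m\ge1$ and $\psi\in\T(x,r)$,
\[
\Big\|\int\psi F\Big\|_m\le C(mr^{-d})^\alpha+C(mr^{-d})^{\frac12}.
\]
\end{definition}

Lemma~\ref{l.apriori} gives $\Fluc(0)$. It also gives the required bound for every $\alpha$ when $m\ge r^d$. If $\Fluc(\alpha)$ holds, then $[F]_{z,8L}$ and $Y_{z,L}$ are at most $\O_2(CL^{-d\alpha})$, by~\eqref{e.sup}. From~\eqref{e.rho}, Lemma~\ref{l.glue} and~\eqref{e.bern2}, we then obtain
\begin{equation}\label{e.rhobounds}
\rho_{z,L}\le\O_2(CL^{-d\alpha}),\qquad\|\bar\rho\|_{2m}\le CL^{-d\alpha}\quad\text{for }1\le m\le(r/L)^d.
\end{equation}

The next lemma converts localization errors into bounds on fluctuations.

\begin{lemma}\label{l.sum}
Let $\Theta[h](y)$ be a deterministic function of $(y,\a(y),\nabla h(y))$ with $|\Theta[h]|\le C(1+|\nabla h|^2)$, and let
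\[
E_{z,L}:=\sup_{\psi\in\T(z,L)}\Big|\int\psi\big(\Theta[u]-\Theta[u_{z,L}]\big)\Big|.
\]
Suppose that, for some positive $\alpha'\ne\frac12$ and all $x\in\Rd$, $1\le L\le r$ and $1\le m\le(r/L)^d$,
\begin{equation}\label{e.hypE}
E_{z,L}\le\O_1(CL^{-d\alpha'}),\qquad\Big\|(L/r)^d\sum_{z\in\cZ_L\cap B_{2r}(x)}E_{z,L}\Big\|_m\le CL^{-d\alpha'}.
\end{equation}
Then, for $\psi\in\T(x,r)$ and $1\le m\le r^d$, and with $C$ depending also on $\alpha'$,
\[
\Big\|\int\psi\big(\Theta[u]-\E[\Theta[u]]\big)\Big\|_m\le C(mr^{-d})^{\alpha'\wedge\frac12}.
\]
\end{lemma}

\begin{proof}
Let $\ell\ge1$ be the power of two with $\ell\le rm^{-1/d}<2\ell$. Set $\Theta_L:=\sum_z\chi_{z,L}\Theta[u_{z,L}]$ and write
\[
\Theta[u]=\Theta_1+\sum_{L=1,2,4,\ldots,\ell/2}(\Theta_{2L}-\Theta_L)+(\Theta[u]-\Theta_\ell).
\]
We integrate each term against $\psi$, subtract its mean, and estimate the $m$th moment. The last term contributes at most $C\ell^{-d\alpha'}$, by the second part of~\eqref{e.hypE}. The first contributes at most $C\ell^{-d/2}$, by~\eqref{e.bern1} and Lemma~\ref{l.apriori}. For the others, we have $\int\psi(\Theta_{2L}-\Theta_L)=(L/r)^d\sum_{z\in\cZ_L}X_z$, where
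\[
X_z:=\sum_{y\in\cZ_{2L}\cap B_{3L}(z)}\int(r/L)^d\psi\chi_{z,L}\chi_{y,2L}\big(\Theta[u_{y,2L}]-\Theta[u_{z,L}]\big).
\]
This variable is $\F(B_{19L}(z))$-measurable, and vanishes unless $z\in B_{2r}(x)$. The test function in the integral belongs to both $C\T(z,L)$ and $C\T(y,2L)$. Adding and subtracting $\Theta[u]$, we get $|X_z|\le C\sum_y(E_{y,2L}+E_{z,L})\le\O_1(CL^{-d\alpha'})$. By~\eqref{e.bern1}, the scale $L$ contributes at most $CL^{-d\alpha'}(L/\ell)^{d/2}$. The sum over $L$ is at most $C\ell^{-d(\alpha'\wedge1/2)}$, and $\ell^{-d}\le2^dmr^{-d}$.
\end{proof}

We recover the gradient from the commutator by the Helmholtz projection, as in~\cite{GO2,DGO1}.

\begin{lemma}\label{l.helm}
For each vector field $\psi\in\T(x,r)$, there are deterministic $\psi_j\in C\T(x,r_j)$, $j\ge1$, with the following property. If $\h$ is divergence free and $(\nabla g,\h)(S\,\cdot)\rightharpoonup0$ in $L^2_{\rm loc}$ as $S\to\infty$, then
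\[
\int\psi\cdot\nabla g=\sum_{j\ge1}\int\psi_j\cdot(\h-\ahom\nabla g).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the decaying solution of $\nabla\cdot\ahom\nabla\varphi=\nabla\cdot\psi$. Outside $B_{2r}(x)$, it satisfies $|\nabla^i\varphi|\le C|\cdot-x|^{1-d-i}$ for $i\le2$. Set $\zeta_0:=0$, $\zeta_j:=\zeta((\cdot-x)/r_j)$ for $j\ge1$, and $\psi_j:=-(\zeta_j-\zeta_{j-1})\nabla\varphi$. The decay and the Schauder estimate give $\psi_j\in C\T(x,r_j)$. Since $\h$ and $\psi-\ahom\nabla\varphi$ are divergence free, the $n$th partial sum exceeds $\int\psi\cdot\nabla g$ by
\[
\int\varphi\nabla\zeta_n\cdot\h+\int\big(g-(g)_{B_{r_n}(x)}\big)\nabla\zeta_n\cdot(\psi-\ahom\nabla\varphi).
\]
After rescaling by $r_n$, both terms tend to zero, by the weak convergence and Rellich's theorem.
\end{proof}

\begin{proposition}\label{p.boot}
If $\alpha+\beta\ne\frac12$, then $\Fluc(\alpha)\implies\Fluc((\alpha+\beta)\wedge\frac12)$.
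\end{proposition}

\begin{proof}
Take $\Theta[h]:=(\a-\ahom)\nabla h$. Since $u-u_{z,L}$ solves~\eqref{e.pde}, we have $E_{z,L}\le\omega(z,L)\rho_{z,L}$. Lemma~\ref{l.omega} and~\eqref{e.rhobounds} give the first part of~\eqref{e.hypE} with $\alpha'=\alpha+\beta$. The second part follows from the Cauchy--Schwarz inequality, \eqref{e.rhobounds}, and~\eqref{e.bern2} applied to $\omega(z,L)$. Thus Lemma~\ref{l.sum} applies.

By the ergodic theorem and the deterministic bound on $\|\nabla v\|_{L^2(\Rd)}$, the two components of $F$ almost surely satisfy the hypothesis of Lemma~\ref{l.helm}. Hence, for $m\le r^d$,
\[
\Big\|\int\psi\cdot(\nabla u-\E[\nabla u])\Big\|_m\le C\sum_{j\ge1}(mr_j^{-d})^{\alpha'\wedge\frac12}\le C(mr^{-d})^{\alpha'\wedge\frac12}.
\]
The same bound holds for the flux, because $\a\nabla u=\Theta[u]+\ahom\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sol}]
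\emph{Step 1.} The gradient and the flux. Since $\beta$ is irrational, finitely many applications of Proposition~\ref{p.boot} lead from $\Fluc(0)$ to $\Fluc(\frac12)$. This is~\eqref{e.gradflux}, for all $r\ge1$.

\step2 Comparison with the homogenized solution. Let $\bar u$ solve $-\nabla\cdot\ahom\nabla\bar u=\nabla\cdot\f$ with $\nabla\bar u-e\in L^2(\Rd)$. By the Schauder estimate, $|\nabla\bar u|+R^\tau[\nabla\bar u]_{C^{0,\tau}}\le C$. The field $\h:=\a\nabla u-\ahom\nabla\bar u$ is divergence free. For all $z$ and $L\ge1$, we have
\begin{equation}\label{e.ubar}
[\nabla u-\nabla\bar u]_{z,L}+[\h]_{z,L}\le CL^{-d\beta}+\O_2(CL^{-\frac d2}).
\end{equation}
For the centered parts, this follows from Step 1 and~\eqref{e.sup}. For the expectations, apply Lemma~\ref{l.helm} to $g=\E[u]-\bar u$ and $\E[\h]$. The difference $\E[\h]-\ahom\nabla g=\E[(\a-\ahom)\nabla u]$ is controlled by Lemma~\ref{l.omega}.

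\step3 The energy. Take $\Theta[h]:=\frac12\nabla h\cdot\a\nabla h-\nabla h\cdot\ahom\nabla\bar u$. With $h:=u-u_z$,
\[
\Theta[u]-\Theta[u_z]=\nabla h\cdot\E[\h\,|\,\F_z]+\tfrac12\nabla h\cdot\a\nabla h.
\]
Let $K_z$ be the supremum of $|\int\psi\nabla g\cdot\h|$ over $\psi\in\T(z,L)$ and all $g$ with $\nm{\nabla g}{B_{2L}(z)}\le1$. As $K_z$ is a seminorm of $\h$, Jensen's inequality gives
\[
E_{z,L}\le\E[K_z\,|\,\F_z]\,\rho_z+C\rho_z^2.
\]
To estimate $K_z$, take $g$ with mean zero and $\ep\le\frac14$. Replace $\psi$ by $\psi':=\eta_{\ep L}*\psi$, write $\int\psi'\nabla g\cdot\h=-\int g\nabla\psi'\cdot\h$, and then replace $g$ by $\eta_{\ep L}*g$. Since $|\psi-\psi'|+\ep L|\nabla\psi'|\le C\ep^\tau L^{-d}$, we obtain
\[
K_z\le C\ep^\tau\nm\h{B_{2L}(z)}+C\ep^{-C}[\h]_{z,2L}.
\]
We choose $\ep=\frac14L^{-c}$ with $c$ small. Lemma~\ref{l.apriori} and~\eqref{e.ubar} give $K_z\le\O_2(CL^{-d\beta'})$ for some $\beta'\in(0,\frac12)$. As in the proof of Proposition~\ref{p.boot}, the bounds~\eqref{e.rhobounds} with $\alpha=\frac12$ and~\eqref{e.bern2} now give~\eqref{e.hypE} with $\alpha'=\frac12+\beta'$. So Lemma~\ref{l.sum} applies to $\Theta$.

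For $r\le R$, we have $\psi\ahom\nabla\bar u\in C\T(x,r)$, so the linear part of $\Theta[u]$ is covered by Step~1. The left side $X$ of~\eqref{e.energy} therefore satisfies $\|X\|_m\le C(mr^{-d})^{1/2}$ for $m\le r^d$. For $m\ge r^d$, Lemma~\ref{l.apriori} gives $\|X\|_m\le Cmr^{-d}$. Hence $X\wedge1\le\O_2(Cr^{-d/2})$ and $X\wedge X^2\le\O_1(Cr^{-d})$. The sum of these two variables is at least $X$.
\end{proof}

\subsection{Additivity and fluctuations of $J$}

\begin{proof}[Proof of Theorem~\ref{t.J}(i)--(iii)]
Put $e:=q-p$. The integrand in~\eqref{e.J}, evaluated at $w_\xi$, can be written as
\[
\tfrac12e\cdot\ahom e-\tfrac12(\xi-e)\cdot\ahom(\xi-e)+\Xi_\xi,
\]
where $\Xi_\xi$ is a quadratic polynomial in $\xi$ and $\E[\Xi_\xi]$ is periodic with mean zero. Let $\kappa$ be the largest modulus of the coefficients of $\xi\mapsto\int\Phi_{z,r}\Xi_\xi$. Theorem~\ref{t.sol} with $\f=0$ and $R$ arbitrary, together with~\eqref{e.Psi} and~\eqref{e.per}, gives $\kappa\le\O_2(Cr^{-d/2})+\O_1(Cr^{-d})$. Thus
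\[
\kappa\wedge1\le\O_2(Cr^{-\frac d2}),\qquad\kappa\wedge\kappa^2\le\O_1(Cr^{-d}).
\]
If $\kappa\le c$, we maximize in $\xi$. Otherwise, we use the bound $0\le J\le C$, which follows from Young's inequality. In both cases,
\[
\Big|J(z,r,p,q)-\frac12e\cdot\ahom e-\int\Phi_{z,r}\Xi_e\Big|\le C(\kappa\wedge\kappa^2),\qquad\Big|J(z,r,p,q)-\frac12e\cdot\ahom e\Big|\le C(\kappa\wedge1).
\]
The second bound gives (iii). The first gives (i) by the semigroup property of the heat kernel, and (ii) by~\eqref{e.per}.
\end{proof}

\section{The first variation of the energy}\label{s.var}

We fix $|p|,|q|\le1$ and $e:=q-p$. Up to its sign, the first variation at $w_e$ of the functional in~\eqref{e.J}, with a weight $\psi$, is
\begin{equation}\label{e.D}
D_\psi(g):=\int\psi\nabla g\cdot(\a\nabla w_e+\a p-\ahom q)=\int\psi\nabla g\cdot(\g_q-\a\nabla\phi_p).
\end{equation}
We show that, for a solution $g$ and a weight of width $r$, it is smaller than $\nabla g$ by a factor $r^{-1}$. To avoid a logarithm in dimension two, we work with fractional norms. Fix $\tilde\chi\in C_c^\infty(B_5)$ equal to one in $B_4$, and set
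\[
N_\sigma(F,r):=\|\tilde\chi F(r\,\cdot)\|_{H^{-\sigma}(\Rd)}.
\]
This quantity is nonincreasing in $\sigma$.

\begin{lemma}\label{l.N}
Let $m\ge2$, $r\ge1$, $0<\sigma<\frac d2$ and $0<A\le A'$. Suppose that a random field $F$ satisfies $\big\|\nm F{B_{5r}}\big\|_m\le A$ and $\|[F]_{y,L}\|_m\le A'L^{-d/2}$ for all $y$ and $L\ge1$. Then
\[
\|N_\sigma(F,r)\|_m\le C(\sigma,d)\,A\,(A'/A)^{\frac{2\sigma}d}\,r^{-\sigma}.
\]
\end{lemma}

\begin{proof}
Let $f:=\tilde\chi F(r\,\cdot)$. Since $|\hat\eta_1|\ge c$ in $B_1$, Plancherel's theorem gives
\[
\|f\|_{H^{-\sigma}}^2\le C\sum_{j\ge0}4^{-j\sigma}\|\eta_{2^{-j}}*f\|_{L^2}^2.
\]
We have $\|\eta_{2^{-j}}*f\|_{L^2}\le\|f\|_{L^2}$ and $|\eta_{2^{-j}}*f(y)|\le C[F]_{ry,2^{-j}r}$. Thus
\[
\|N_\sigma(F,r)\|_m^2\le C\sum_{j\ge0}4^{-j\sigma}\min\big\{A^2,\ (A')^2(2^j/r)^d\big\},
\]
where the minimum is $A^2$ if $2^{-j}r<1$. Summing the two geometric series gives the lemma.
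\end{proof}

From now on, we write $N_\sigma:=N_\sigma(\bF,r)$, $\sigma_0:=\frac{d+2}{d+3}$ and
\[
M(r):=[\bF]_{0,r}+N_{1/2}^2+N_1^{1/\sigma_0}.
\]
By Theorem~\ref{t.sol}, \eqref{e.sup} and~\eqref{e.per},
\begin{equation}\label{e.bF}
[\bF]_{y,L}\le\O_2(CL^{-\frac d2})\quad\text{for all }y\in\Rd,\ L\ge1.
\end{equation}
For $m\le r^d$ and $\sigma<1$, Lemmas~\ref{l.apriori} and~\ref{l.N} therefore give $\|N_\sigma\|_{2m}\le C(m^{1/d}/r)^\sigma$. We use this with $\sigma=\frac12$, with $\sigma=\sigma_0$, and with some $\sigma\in(\sigma_0,1)$, to obtain
\begin{equation}\label{e.M}
\|rM(r)\|_m\le Cm^{\frac1d}\quad\text{for }1\le m\le r^d,\qquad\lim_{r\to\infty}\big\|rN_1^{1/\sigma_0}\big\|_1=0.
\end{equation}

For $\psi\in\S(0,r)$ and an $\ahom$-harmonic function $\bar g$ in $B_{2r}$, we define
\begin{equation}\label{e.V}
V_\psi(\bar g):=\int\psi\nabla\bar g\cdot(\g_q-\ahom\nabla\phi_p)+\sum_{i=1}^d\int\partial_i\bar g\,\nabla\psi\cdot(\phi_p\g_{e_i}-\phi_{e_i}\g_q),
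\end{equation}
where the correctors are normalized to have mean zero in $B_{4r}$.

\begin{lemma}\label{l.D}
Let $r\ge1$ and $\psi\in\S(0,r)$.
\begin{enumerate}
\item[(i)] We have $|V_\psi(\bar g)|\le CM(r)\nm{\nabla\bar g}{B_{2r}}$.
\item[(ii)] If $g\in\A(B_{4r})$ and $\nm{\nabla g}{B_{4r}}\le1$, then $|D_\psi(g)|\le CM(r)$. If moreover $N_1\le1$, then there is an $\ahom$-harmonic function $\bar g$ in $B_{3r}$ such that
\[
\nm{g-\bar g}{B_{3r}}\le CrN_1^{\frac1{d+2}},\qquad|D_\psi(g)-V_\psi(\bar g)|\le CN_1^{1/\sigma_0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The argument is deterministic, so we rescale to $r=1$. We may assume $(g)_{B_4}=0$. Ne\v cas's inequality $\|\phi-(\phi)_{B_4}\|_{L^2(B_4)}\le C\|\nabla\phi\|_{H^{-1}(B_4)}$ gives $\|\phi_{e_i}\|_{L^2(B_4)}\le CN_1$.

\step1 We prove (i). The first term in~\eqref{e.V} is controlled by $[\bF]_{0,1}$ and interior estimates for $\bar g$. If $\phi$ has mean zero in $B_4$ and $\psi'\in C_c^\infty(B_4)$, then
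\[
\|\psi'\phi\|_{H^{1/2}}\le C\|\psi'\phi\|_{L^2}+C\|\nabla(\psi'\phi)\|_{H^{-1/2}}\le C\|\psi'\|_{C^1}N_{1/2}(\nabla\phi,1).
\]
By duality, for any field $\h$,
\begin{equation}\label{e.dual}
\Big|\int\psi'\phi\,\h\Big|\le C\|\psi'\|_{C^1}N_{1/2}(\nabla\phi,1)\,N_{1/2}(\h,1).
\end{equation}
This controls the second term in~\eqref{e.V}.

\step2 Harmonic approximation. Since $\g_q$ and $\a\nabla g$ are divergence free, we have, for $\psi'\in C_c^\infty(B_4)$,
\begin{equation}\label{e.ibp}
D_{\psi'}(g)=\int\nabla\psi'\cdot(\phi_p\a\nabla g-g\,\g_q),\qquad|D_{\psi'}(g)|\le CN_1\|\psi'\|_{C^2}.
\end{equation}
This proves (ii) if $N_1>1$, so assume $N_1\le1$. With $p=q$, the quantity $D_{\psi'}(g)$ is $\int\psi'p\cdot(\a-\ahom)\nabla g$. Hence~\eqref{e.ibp} also bounds the averages of the commutator of $g$.

Let $\Gamma$ be the fundamental solution of $-\nabla\cdot\ahom\nabla$, let $\chi'\in C_c^\infty(B_4)$ equal one in $B_3$, and set
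\[
\bar g:=g-\sum_i\partial_i\Gamma*\big(\chi'e_i\cdot(\a-\ahom)\nabla g\big).
\]
This function is $\ahom$-harmonic in $B_3$. For $\ep\in(0,1]$, the kernel $\nabla\Gamma$ is the sum of one with $L^1$ norm at most $C\ep$ and one with $C^2$ norm at most $C\ep^{-d-1}$. So $\|g-\bar g\|_{L^2(B_3)}\le C\ep+C\ep^{-d-1}N_1$, and we choose $\ep=N_1^{1/(d+2)}$. In particular, the derivatives of $\bar g$ are bounded in $B_2$.

\step3 Two-scale expansion. Let $h:=g-\bar g-\sum_i\phi_{e_i}\partial_i\bar g$. Then
\begin{equation}\label{e.twoscale}
\a\nabla g=\ahom\nabla\bar g+\sum_i\partial_i\bar g\,\g_{e_i}+\sum_i\phi_{e_i}\a\nabla\partial_i\bar g+\a\nabla h.
\end{equation}
Taking the divergence, we find
\[
-\nabla\cdot\a\nabla h=\sum_i\nabla\partial_i\bar g\cdot\g_{e_i}+\sum_i\nabla\cdot(\phi_{e_i}\a\nabla\partial_i\bar g).
\]
The right side is at most $CN_1$ in $H^{-1}(B_2)$. By Step 2 and the Caccioppoli inequality, $\|h\|_{H^1(B_1)}\le CN_1^{1/(d+2)}$.

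We substitute~\eqref{e.twoscale} and the definition of $h$ in the identity~\eqref{e.ibp}. The terms containing $h$ or $\nabla^2\bar g$ are at most $CN_1^{1+1/(d+2)}=CN_1^{1/\sigma_0}$. The remaining ones add up to $V_\psi(\bar g)$, since
\[
\int\nabla\psi\cdot(\phi_p\ahom\nabla\bar g-\bar g\,\g_q)=\int\psi\nabla\bar g\cdot(\g_q-\ahom\nabla\phi_p).
\]
Together with (i), this proves (ii).
\end{proof}

\section{Improvement of localization}\label{s.loc}

\subsection{Perturbing the space $\A_1$}
Let $T\ge16r$, and let $n$ be the largest integer with $r_n\le T/8$. We use the truncated weight $\Psi:=\sum_{j\le n}\Psi_j=\zeta(\cdot/r_n)\Phi_r$. We write $J:=J(0,r,p,q)$, $D:=D_\Psi$ and
\[
Q(g,g'):=\int\Psi\nabla g\cdot\a\nabla g',\qquad\cJ(g):=-\frac12Q(g,g)+\int\Psi\nabla g\cdot(\ahom q-\a p).
\]
For a small constant $c_0(d)>0$, define
\[
\G_r:=\{\X\le r\}\cap\{[\bF]_{0,r}\le c_0\},\qquad Z:=r\wedge\sum_{j\ge0}\exp(-c4^j)\,r_jM(r_j),
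\]
with $c$ as in~\eqref{e.Psi}. By Proposition~\ref{p.reg} and~\eqref{e.bF}, we have $\P[\G_r^c]\le C\exp(-cr^d)$. We also have $Z\le\O_d(C)$: the bound $\|Z\|_m\le Cm^{1/d}$ follows from~\eqref{e.M} if $m\le r^d$, and from $Z\le r$ otherwise.

On $\G_r$, we have $\nm{\nabla w_\xi}{B_r}\ge c|\xi|$, and $\nm{\nabla w_\xi}{B_\ell}\le C|\xi|$ for all $\ell\ge r$. So $\xi\mapsto\cJ(w_\xi)$ is a uniformly concave quadratic polynomial with bounded coefficients. Its maximizer $\xi_0$ satisfies $|\xi_0|\le C$. Replacing $\Psi$ by $\Phi_r$ changes the coefficients by at most $C\exp(-cT^2/r^2)$, and hence
\begin{equation}\label{e.tail}
|J-\cJ(w_{\xi_0})|\le C\exp(-cT^2/r^2)\quad\text{on }\G_r.
\end{equation}

Given a linear map $\xi\mapsto h_\xi\in\A(B_{T/2})$, we set
\[
J[h]:=\sup_{\xi\in\Rd}\cJ(w_\xi-h_\xi)\in[0,C],\qquad\rho:=\sup_{|\xi|\le1}\nm{\nabla h_\xi}{B_{T/2}}.
\]
On $\G_r$, we let $g_\xi$ be the element of $h_\xi+\A_1$ which is $Q$-orthogonal to $\A_1$. It is unique up to a constant.

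\begin{lemma}\label{l.pert}
There exists $c_1>0$ such that the following hold on $\G_r\cap\{\rho\le c_1\}$. For all $\xi$ and $\ell\in[r,T/2]$,
\begin{equation}\label{e.g}
\nm{\nabla g_\xi}{B_\ell}\le\frac{C\ell\rho}T|\xi|,\qquad|D(g_\xi)|\le\frac{CZ\rho}T|\xi|.
\end{equation}
Moreover, there is $\xi_1\in\Rd$ with $|\xi_1-\xi_0|\le C\rho$ such that
\begin{equation}\label{e.pert}
\big|J[h]-J-D(g_{\xi_1})\big|\le C(r\rho/T)^2+C\exp(-cT^2/r^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ep:=r\rho/T$ and write $g_\xi=h_\xi-w_{K\xi}$ for a matrix $K$.

\step1 We prove~\eqref{e.g}. Proposition~\ref{p.reg}(ii) with $k=1$ gives $\xi'$ such that $h_\xi-w_{\xi'}$ satisfies the first bound in~\eqref{e.g}. In particular, its $Q$-norm is at most $C\ep|\xi|$. Its projection on $\A_1$ is $w_{K\xi-\xi'}$, so $|K\xi-\xi'|\le C\ep|\xi|$. This proves the first bound for $g_\xi$. In the same way, the Lipschitz estimate for $h_\xi$ gives $|K|\le C\rho$.

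By Lemma~\ref{l.D}(ii) and~\eqref{e.Psi},
\begin{equation}\label{e.Dj}
|D_{\Psi_j}(g_\xi)|\le C\exp(-c4^j)\,r_jM(r_j)\frac\rho T|\xi|\quad\text{for }j\le n.
\end{equation}
By the Cauchy--Schwarz inequality, we also have $|D(g_\xi)|\le C\ep|\xi|$. These give the second bound.

\step2 We prove~\eqref{e.pert}. Choose $c_1$ so that $|K|\le\frac12$, and set $\hat g_\xi:=g_{(I-K)^{-1}\xi}$. The families $\{w_\xi-h_\xi\}$ and $\{w_\xi-\hat g_\xi\}$ coincide. Since $Q(w_\xi,\hat g_\xi)=0=Q(w_e,\hat g_\xi)$,
\[
J[h]=\sup_{\xi}\Big(\cJ(w_\xi)+D(\hat g_\xi)-\frac12Q(\hat g_\xi,\hat g_\xi)\Big).
\]
Taking $\xi=\xi_0$ shows that $J[h]\ge\cJ(w_{\xi_0})+D(\hat g_{\xi_0})-C\ep^2$. Conversely,
\[
J[h]-\cJ(w_{\xi_0})-D(\hat g_{\xi_0})\le\sup_\xi\big(-c|\xi-\xi_0|^2+C\ep|\xi-\xi_0|\big)\le C\ep^2.
\]
We conclude by~\eqref{e.tail}, with $\xi_1:=(I-K)^{-1}\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.J}(iv)]
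If $T<16r$, take $J^T:=0$. Otherwise, normalize $(w_\xi)_{B_1}=0$ and set
\[
h_\xi:=w_\xi-\E[w_\xi\,|\,\F(B_T)]\in\A(B_T),\qquad J^T:=J[h].
\]
Then $J^T$ is $\F(B_T)$-measurable. By Lemma~\ref{l.weak} and~\eqref{e.bF},
\begin{equation}\label{e.rhoT}
\rho\le C[\bF]_{0,T}+C\E\big[[\bF]_{0,T}\,\big|\,\F(B_T)\big]\le\O_2(CT^{-\frac d2}).
\end{equation}
We use Lemma~\ref{l.pert} if $\rho\le c_1$, and the boundedness of $J$ and $J^T$ otherwise. Since $1\wedge\rho^2\le\rho^{1+2/d}$, this gives
\[
|J-J^T|\mathbf 1_{\G_r}\le CT^{-1}Z\rho+C\rho^{1+\frac2d}+C\exp(-cT^2/r^2).
\]
By~\eqref{e.rhoT} and $Z\le\O_d(C)$, each of the first two terms is $\O_{s_*}(CT^{-1-d/2})$ with $s_*:=\frac{2d}{d+2}$. This is~\eqref{e.locT}.

Now take $T=r^{1+\delta}$. On $\G_r$, the error is $\O_s(CT^{-1-d/2})$ if $s\le s_*$. Since it is bounded, it is $\O_s(CT^{-d/s})$ if $s>s_*$. On $\G_r^c$, it is $\O_s(Cr^{-d/s})$. This proves~\eqref{e.gamma}.
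\end{proof}

\subsection{Isotropic laws}

\begin{proof}[Proof of Theorem~\ref{t.J}(v)]
We keep the same $J^T$, with $T=r^{1+\delta}$. Constants may now depend on $\delta$, and we may assume $r\ge C$. Events of probability at most $C\exp(-cr^d)$ contribute $\O_1(Cr^{-d})$ to the error, so we may discard them. In particular, we work on $\G_r\cap\{\rho\le c_1\}$, except when computing expectations in Step~2.

By isotropy, $\ahom$ is scalar and $\Psi$ is radial. Fix an integer $k\ge d/\delta$. We identify functions which differ by a constant, and give $\Ahom_k$ the norm $|P|:=\nm{\nabla P}{B_T}$. Define a linear map $P\mapsto u_P\in\A(B_{T/2})$ as follows. If $P(x)=\xi\cdot x$, then $u_P:=w_\xi$. If $P$ is homogeneous of degree at least two, then
\[
\nabla\cdot\a\nabla u_P=\nabla\cdot\ahom\nabla\big(\zeta(\cdot/T)P\big),\qquad\nabla u_P\in L^2(\Rd).
\]
Each $u_P$ is $C|P|$ times a solution of the form~\eqref{e.u} with $R=T$. The corresponding homogenized solution equals $P$ in $B_{T/2}$.

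\step1 We show that, outside an event which may be discarded, for each $g\in\A(B_{T/4})$ with $\nm{\nabla g}{B_{T/4}}\le1$ there is $P\in\Ahom_k$ such that
\begin{equation}\label{e.span}
|P|\le C,\qquad\nm{\nabla g-\nabla u_P}{B_\ell}\le C(\ell/T)^k\quad\text{for }\ell\in[r,T/4].
\end{equation}
Applying Proposition~\ref{p.reg}(i) to a basis of homogeneous polynomials, we get a linear map $P\mapsto\varphi_P\in\A_k$. Fix a small constant $\ep>0$. By~\eqref{e.ubar} and $\X/T\le r^{-\delta}$, outside an event of probability $C\exp(-cT^d)$ we have
\[
[\nabla u_P-\nabla P]_{0,T/2}+[\nabla\varphi_P-\nabla P]_{0,T/2}\le\ep|P|\quad\text{for all }P\in\Ahom_k.
\]
It follows that $|P|\le C\nm{\nabla\varphi_P}{B_{T/4}}$, so the map $P\mapsto\varphi_P$ is injective and hence onto $\A_k$. Lemma~\ref{l.weak} gives $\nm{\nabla u_P-\nabla\varphi_P}{B_{T/4}}\le C\ep|P|$.

By Proposition~\ref{p.reg}(ii), the claim~\eqref{e.span} holds with $\varphi_P$ in place of $u_P$. If $\ep$ is small, the discrepancy $g':=\varphi_P-u_P$ satisfies $\nm{\nabla g'}{B_{T/4}}\le\frac12$. We repeat the construction for $g'$, and so on. Summing the geometric series gives~\eqref{e.span}.

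\step2 We show that
\begin{equation}\label{e.W}
W:=1\wedge\sup_{|P|\le1}|D(u_P)|\le\O_2(Cr^{-\frac d2}).
\end{equation}
It suffices to consider a fixed homogeneous $P$ with $|P|=1$. By~\eqref{e.D} and polarization, $D(u_P)$ is a combination of averages of the gradient and flux of $u_P$ and of the energy densities of $w_e\pm u_P$. Theorem~\ref{t.sol} and~\eqref{e.Psi} give
\[
|D(u_P)-\E[D(u_P)]|\le\O_2(Cr^{-\frac d2})+\O_1(Cr^{-d}).
\]
If $P$ is linear, then $|\E[D(u_P)]|\le Cr^{-d}$ by~\eqref{e.per}, because $\ahom e+\ahom p-\ahom q=0$. If $P$ has degree $i\ge2$, then $\E[D(u_P)]=p\cdot A_1P+q\cdot A_2P$. Here $A_1$ and $A_2$ are linear maps from the homogeneous harmonic polynomials of degree $i$ to $\Rd$, and they commute with rotations, by isotropy. These two representations of $SO(d)$ are irreducible and inequivalent, so $A_1=A_2=0$. This proves~\eqref{e.W}.

\step3 The conclusion. We apply Step 1 to $g_{\xi_1}$, and recall from~\eqref{e.g} that $|D(g_{\xi_1})|\le C\rho$. Since $(r/T)^k\le r^{-d}$, we get $|D(g_{\xi_1})|\le C\rho(W+r^{-d})$. By~\eqref{e.pert}, \eqref{e.rhoT} and~\eqref{e.W},
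\[
|J-J^T|\le C\rho W+C\rho^2+Cr^{-d}\le\O_1(Cr^{-d}).\qedhere
\]
\end{proof}

\section{Optimality of the localization rate}\label{s.lower}

\subsection{The coefficient field}
The example is a laminate with a small random perturbation. Let $\lambda:=\Lambda^{1/2}$, and fix $t>0$ so small that the eigenvalues of
\[
\a^0(x):=\lambda\operatorname{diag}\big((1+t\cos2\pi x_1)^{-1},\ 1+t\sin2\pi x_1,\ 1,\ldots,1\big)
\]
lie in a compact subset of $(1,\Lambda)$. The homogenized matrix of $\a^0$ is $\lambda I$. All of its correctors and centered fluxes vanish, except for
\[
\phi^0_{e_1}=\frac t{2\pi}\sin2\pi x_1,\qquad\g^0_{e_2}=\lambda t\sin(2\pi x_1)\,e_2.
\]
The relevant feature is that
\begin{equation}\label{e.tensor}
\int_{[0,1]^d}\phi^0_{e_1}\g^0_{e_2}=\frac{\lambda t^2}{4\pi}\,e_2\ne0.
\end{equation}

Tile $\Rd$ by the cubes $z+[0,\frac1d)^d$, $z\in\frac1d\Zd$. Let $b$ be the random field which is constant on each cube, with independent standard Gaussian values. For a small $\theta>0$, we set
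\[
\a:=\a^0+\theta\tanh(b)I.
\]
This field satisfies the assumptions of Section~\ref{ss.ass}. Testing the two corrector equations with the stationary gradient field $\nabla\phi_\xi-\nabla\phi^0_\xi$ gives
\begin{equation}\label{e.close}
\E\int_{[0,1]^d}|\bF-\bF^0|^2\le C\theta^2,\qquad|\ahom-\lambda I|\le C\theta.
\end{equation}

Let $\Gamma_0$ be the fundamental solution of the Laplacian. The function $\partial_1\partial_2^2\Gamma_0$ is homogeneous and does not vanish identically away from the origin. So we can fix a ball $U\subseteq\Rd\setminus B_3$ on which its integral is nonzero. Define $\mu\in\Rd$, the function $\bar H$ with $\nabla\bar H\in L^2(\Rd)$, and $P\in\Ahom_2$ by
\begin{gather*}
\mu_i:=\E\int_{[0,1]^d}\tanh'(b)\nabla w_{e_i}\cdot\nabla w_{e_1},\\
\nabla\cdot\ahom\nabla\bar H=\theta\nabla\cdot(\mathbf 1_U\mu),\qquad P(x):=\tfrac12x\cdot\nabla^2\bar H(0)x.
\end{gather*}
By~\eqref{e.close}, as $\theta\to0$, the vector $\mu$ tends to $\E[\tanh'(b)](1+t^2/2)e_1$. Since $\bar H=-\theta\mu\cdot\nabla\Gamma*\mathbf 1_U$, the matrix $\theta^{-1}\nabla^2P$ tends to a matrix whose $(2,2)$ entry is nonzero. Thus, for all small $\theta$,
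\begin{equation}\label{e.nondeg}
|\partial_2^2P|\ge c|\nabla^2P|>0.
\end{equation}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
We take $p=e_1$ and $q=0$. Constants do not depend on $\theta$. If the conclusion fails for the law of $\a$, then there are sequences $r\to\infty$, $T\ge r\log r$ and $\F(B_T)$-measurable $X$ along which
\begin{equation}\label{e.contra}
T^{1+\frac d2}(J-X)\to0\quad\text{in probability}.
\end{equation}
We show that this is impossible when $\theta$ is small. All limits below are taken along these sequences. Note that $T^{1+d/2}\exp(-cT^2/r^2)\to0$ and that, almost surely, $\G_r$ holds for all large $r$.

\step1 We change the coefficients far from the origin. Let $\a'$ be obtained from $\a$ by adding $T^{-d/2}$ to $b$ on each cube whose center is in $TU$. There are at most $CT^d$ such cubes. So the law of $\a'$ has a density with respect to $\P$, and this density is bounded in $L^2(\P)$. It follows that~\eqref{e.contra} remains true when $J-X$ is evaluated at $\a'$. Since $\a'=\a$ in $B_{2T}$, we have $X(\a')=X(\a)$, and hence
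\begin{equation}\label{e.contra2}
T^{1+\frac d2}\big(J(\a')-J(\a)\big)\to0\quad\text{in probability}.
\end{equation}

Let $h_\xi$ solve
\[
\nabla\cdot\a'\nabla h_\xi=\nabla\cdot\big((\a'-\a)\nabla w_\xi\big),\qquad\nabla h_\xi\in L^2(\Rd).
\]
Then $h_\xi\in\A(B_{2T})$. On $\G_r$, we have $\|\nabla h_\xi\|_{L^2(\Rd)}\le C|\xi|$, so that $\rho\le CT^{-d/2}$. The functions $w_\xi-h_\xi$ belong to the space $\A_1$ associated with $\a'$. Together with the constants, they span it, since it almost surely has dimension $d+1$. The argument for~\eqref{e.tail} gives $|J(\a')-J[h]|\le C\exp(-cT^2/r^2)$ on $\G_r$, for $r\geq C$.

We apply Lemma~\ref{l.pert}. By the ergodic theorem, $\xi_0\to q-p=-e_1$, and thus $\xi_1\to-e_1$. Moreover, $Z$ is bounded in probability and $(r\rho/T)^2=o(T^{-1-d/2})$. From~\eqref{e.g}, \eqref{e.pert} and~\eqref{e.contra2}, we deduce that
\begin{equation}\label{e.contra3}
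D(G)\to0\quad\text{in probability},\qquad\text{where }G:=T^{1+\frac d2}g_{e_1}.
\end{equation}

\step2 Let $H:=T^{1+d/2}h_{e_1}$ and $H_T:=T^{-2}H(T\,\cdot)$. We show that, almost surely,
\begin{equation}\label{e.Hconv}
\nabla H_T\rightharpoonup\nabla\bar H\quad\text{in }L^2(\Rd).
\end{equation}
We use Tartar's method of oscillating test functions. The fields $\nabla H_T$ are bounded in $L^2(\Rd)$, and so are the divergence-free fields
\begin{align*}
\h_T&:=T^{\frac d2}\big(\a'\nabla h_{e_1}-(\a'-\a)\nabla w_{e_1}\big)(T\,\cdot)\\
&\phantom{:}=\a(T\,\cdot)\nabla H_T-\theta\mathbf 1_U\big(\tanh'(b)\nabla w_{e_1}\big)(T\,\cdot)+o(1).
\end{align*}
Here the error tends to zero in $L^2(\Rd)$. Let $(\nabla H_\infty,\h_\infty)$ be a weak limit point. We multiply the identity by $\nabla w_{e_i}(T\,\cdot)$ and pass to the limit. The div-curl lemma applies to the left side and to the first term on the right, and the ergodic theorem applies to the second. This gives $\h_\infty=\ahom\nabla H_\infty-\theta\mathbf 1_U\mu$. As $\h_\infty$ is divergence free, $\nabla H_\infty=\nabla\bar H$.

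\step3 Write $\|f\|^*_\ell:=\nm{f-(f)_{B_\ell}}{B_\ell}$. We show that, almost surely, for each fixed $j$,
\begin{equation}\label{e.GP}
\|G-P\|^*_{r_j}=o(r^2).
\end{equation}
Since $\nm{\nabla H}{B_T}\le CT$, Proposition~\ref{p.reg}(ii) gives $\varphi\in\A_2$, with $(\varphi)_{B_T}=0$, such that
\[
\|H-\varphi\|_\ell^*\le C\ell^3/T\quad\text{for }\ell\in[r,T].
\]
Let $P_1\in\Ahom_2$ correspond to $\varphi$ by Proposition~\ref{p.reg}(i). Then $\nm{P_1}{B_T}\le CT^2$ and $\nm{\varphi-P_1}{B_T}=o(T^2)$. By~\eqref{e.Hconv}, each limit point $P_\infty$ of $T^{-2}P_1(T\,\cdot)$ satisfies $\|\bar H-P_\infty\|_\ep^*\le C\ep^3$ for all $\ep\in(0,1)$. Therefore $\nabla^2P_1\to\nabla^2P$.

Let $\varphi'\in\A_2$ correspond, again by Proposition~\ref{p.reg}(i), to the homogeneous quadratic part of $P_1$. The function $\varphi-\varphi'$ grows subquadratically, so $G':=H-\varphi+\varphi'$ belongs to $H+\A_1=G+\A_1$. Uniformly in $\ell\in[r,T]$,
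\begin{equation}\label{e.Gprime}
\|G'-P\|_\ell^*\le C\ell^2\big(\ell/T+o(1)\big).
\end{equation}
It remains to check that the $Q$-orthogonal projection of $G'$ on $\A_1$ has slope $o(r)$. For $|\xi|\le1$,
\[
Q(G',w_\xi)=\int\Psi\nabla P\cdot\ahom\xi+\int\Psi\nabla P\cdot\g_\xi-\sum_{j\le n}\int\big(G'-P-(G'-P)_{B_{r_j}}\big)\nabla\Psi_j\cdot\a\nabla w_\xi.
\]
The first term vanishes, since $\Psi$ is even. The second is $o(r)$, since $\sup_j[\bF]_{0,r_j}\to0$. The third is $o(r)$, by~\eqref{e.Gprime} and~\eqref{e.Psi}. This proves~\eqref{e.GP}.

\step4 We show that
\begin{equation}\label{e.EV}
\E[V]\to0,\qquad\text{where }V:=\sum_{j\le n}V_{\Psi_j}(P).
\end{equation}
Fix $j$. By~\eqref{e.g}, Lemma~\ref{l.D}(ii) applies at scale $r_j$ to $G/(Cr_j)$. In view of~\eqref{e.M}, with probability tending to one it provides an $\ahom$-harmonic function $\bar G$ with
\[
D_{\Psi_j}(G)-V_{\Psi_j}(\bar G)\to0,\qquad r^{-2}\nm{G-\bar G}{B_{3r_j}}\to0\quad\text{in probability}.
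\]
By~\eqref{e.GP} and interior estimates, $r^{-1}\nm{\nabla\bar G-\nabla P}{B_{2r_j}}\to0$ in probability. Lemma~\ref{l.D}(i) and~\eqref{e.M} then show that $D_{\Psi_j}(G)-V_{\Psi_j}(P)\to0$ in probability.

By~\eqref{e.Dj} and Lemma~\ref{l.D}(i), both $D_{\Psi_j}(G)\mathbf 1_{\G_r}$ and $V_{\Psi_j}(P)$ are bounded by $C\exp(-c4^j)r_jM(r_j)$. By~\eqref{e.M}, we may therefore sum over $j$, and $V$ is bounded in $L^2(\P)$. So~\eqref{e.contra3} implies that $V\to0$ in probability and in $L^1(\P)$.

\step5 We compute $\E[V]$. Since $q=0$,
\[
V=-\int\Psi\nabla P\cdot\ahom\nabla\phi_{e_1}+\sum_{j\le n}\sum_{i=1}^d\int\partial_iP\,\nabla\Psi_j\cdot\big(\phi_{e_1}-(\phi_{e_1})_{B_{4r_j}}\big)\g_{e_i}.
\]
The expectation of the first term tends to zero, by~\eqref{e.per}. In the second, we replace the correctors and fluxes by those of $\a^0$. By~\eqref{e.close}, \eqref{e.bF} and~\eqref{e.per}, Lemma~\ref{l.N} applies to $\bF-\bF^0$ with $m=2$, $A=C\theta$ and $A'=C$. It also applies to $\bF$ and $\bF^0$ with $A=A'=C$. Thus
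\[
\|N_{1/2}(\bF-\bF^0,r_j)\|_2\le C\theta^{\frac12}r_j^{-\frac12},\qquad\|N_{1/2}(\bF,r_j)\|_2+N_{1/2}(\bF^0,r_j)\le Cr_j^{-\frac12}.
\]
By~\eqref{e.dual}, rescaled to $r_j$, the replacement changes the expectation of the $j$th summand by at most $C\exp(-c4^j)\theta^{1/2}|\nabla^2P|$. After the replacement, \eqref{e.tensor} and periodicity show that the $j$th summand tends to
\[
\frac{\lambda t^2}{4\pi}\int\partial_2P\,\partial_2\Psi_j=-\frac{\lambda t^2}{4\pi}\,\partial_2^2P\int\Psi_j.
\]
The numbers $\int\Psi_j$ do not depend on $r$ and add up to one, and $n\to\infty$. By dominated convergence and~\eqref{e.EV},
\[
\frac{\lambda t^2}{4\pi}\,|\partial_2^2P|\le C\theta^{\frac12}|\nabla^2P|.
\]
If $\theta$ is small enough, depending only on $(d,\Lambda)$, this contradicts~\eqref{e.nondeg}.
\end{proof}

\end{document}
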